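\documentclass[10pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Definition}{Definition}[section]
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\op}{\mathrm{op}}
\newcommand{\weak}{\Longrightarrow}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{Necessary and Sufficient Conditions in Dependence Estimation\\ for High Frequency Sampled Multivariate Moving Averages}
\author{Claude}
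\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the sample autocovariance function of a multivariate L\'evy-driven moving average observed at high frequency over a growing time horizon. Fasen proved a central limit theorem for this estimator in continuous-time ARMA (MCARMA) models with finite fourth moments. We determine exactly when its conclusion holds, for every square integrable kernel, every driving process with finite variance and every sampling frequency. The criterion is the convergence of one explicit deterministic sequence to the asymptotic variance. It can be met when the observations have infinite fourth moment. For MCARMA processes we obtain convergence uniformly in the lag. For CARMA processes we find the exact sampling rate at which Bartlett's formula needs only second moments. Finally, we give the necessary and sufficient condition on a fixed grid.
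\end{abstract}

\noindent\emph{Keywords:} asymptotic normality, Bartlett's formula, covariance function, high-frequency data, infinite divisibility, L\'evy process, MCARMA process, moving average, quadratic form.

\section{Introduction}

This paper is about the estimation of the autocovariance function $\Gamma(h)=\Cov(Y_0,Y_h)$ of a multivariate stationary process $(Y_t)_{t\in\R}$ from observations $Y_{\Delta_n},\ldots,Y_{n\Delta_n}$. The standard estimator is
\begin{equation}\label{acf}
\widehat\Gamma_n(h)=\frac1n\sum_{k=1}^{n-h/\Delta_n}(Y_{k\Delta_n}-\overline Y_n)(Y_{k\Delta_n+h}-\overline Y_n)^\top,\qquad h\in\{0,\Delta_n,\ldots,(n-1)\Delta_n\},
\end{equation}
where $\overline Y_n$ is the sample mean.

For linear processes in discrete time the limits of the Gaussian theory are known. Under fourth moment assumptions on the innovations, Hannan \cite{Han} showed that the sample autocovariances obey the central limit theorem if and only if the spectral density is square integrable. Anderson and Walker \cite{AW} showed that, for sufficiently fast decaying coefficients, Bartlett's formula for the sample autocorrelations needs only second moments.

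The counterpart in continuous time is the L\'evy-driven moving average $Y_t=\int f(t-s)\,dL_s$. This class contains the MCARMA processes of \cite{MS}. For one-dimensional processes on a fixed grid, sufficient conditions for asymptotic normality are due to Cohen and Lindner \cite{CL}. Nielsen and Pedersen \cite{NP} extended them to more general quadratic forms. Continuous observation is treated in \cite{BGT}, renewal sampling in \cite{BC}, and non-Gaussian limits under long memory in \cite{Spa}. Our starting point is Theorem 4.1 of Fasen \cite{Fas}. It states that $\sqrt{n\Delta_n}(\widehat\Gamma_n-\Gamma)$ is asymptotically normal at finitely many fixed lags if $Y$ is an MCARMA process, $\E|L_1|^4<\infty$, $\Delta_n\to0$ and $n\Delta_n\to\infty$. The proof uses the state space form of the model. We know of no characterization in the spirit of \cite{Han} for sampled L\'evy-driven moving averages with jumps, either at high frequency or on a fixed grid.

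We give such a characterization, assuming only $f\in L^2$ and $\E|L_1|^2<\infty$. Theorem \ref{main} states that Fasen's central limit theorem holds if and only if $v_n\to v<\infty$, where $v_n$ and $v$ are explicit deterministic quantities. It also identifies when the estimator is $\sqrt{n\Delta_n}$-consistent. The direct analogue of Hannan's condition, $v<\infty$, is equivalent to the central limit theorem for \emph{some} sampling scheme. However, there is no scheme for which it suffices for all kernels. For singular gamma kernels the criterion gives a sharp threshold in the sampling frequency. There are new results within the MCARMA class as well: the convergence is uniform in the lag (Theorem \ref{unif}), and the Anderson--Walker theorem carries over to CARMA$(p,q)$ processes if $n\Delta_n^{2(p-q)+1}$ is bounded, but in general not otherwise (Theorem \ref{bart}).

The proofs regard the whole sample as one infinitely divisible vector and rest on a Lindeberg--Feller theorem for its squared norm. Sufficiency comes from the martingale central limit theorem. For necessity we condition on the absence of large jumps and use that the third cumulant of the squared norm is a sum of nonnegative terms. Moment criteria for normality of this kind go back to Nualart and Peccati \cite{NuP}; see \cite{PT} for double Poisson integrals. A third moment theorem for quadratic variations of Gaussian sequences is due to Neufcourt and Viens \cite{NV}.

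Section \ref{s2} introduces the model and reduces the problem to quadratic forms. Section \ref{s3} contains the limit results for infinitely divisible vectors. The main results are in Section \ref{s4}. In both of these sections the proofs follow the statements in a separate subsection. Section \ref{s5} treats a fixed grid.

\subsubsection*{Notation}
We write $\weak$ for weak convergence, $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the Frobenius norm and $\|\cdot\|_\op$ for the operator norm. For random variables $\|\cdot\|_p$ is the $L^p$-norm. The letter $K$ denotes constants which do not depend on $n$, and $\asymp$ means that the ratio of the two sides is bounded away from $0$ and $\infty$. We often drop the index of $\Delta_n$ and of $T_n=n\Delta_n$.

\section{L\'evy-driven moving average processes}\label{s2}

\begin{Definition}\label{model}
Let $L$ be a two-sided $\R^m$-valued L\'evy process with $\E L_1=0$, finite covariance matrix $\Sigma$ and L\'evy measure $\nu$. Let $f\in L^2(\R,\R^{d\times m})$. The moving average with kernel $f$ is $Y_t=\int_\R f(t-s)\,dL_s$, $t\in\R$.
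\end{Definition}

These are our only standing assumptions. The function $\Gamma(h)=\int f(s)\Sigma f(s+h)^\top ds$ is bounded and continuous. A \emph{sampling scheme} is a sequence $\Delta_n>0$ with $\Delta_n\to0$ and $T_n\to\infty$. A \emph{lag sequence} is a sequence $h_n\in\Delta_n\N_0$ with a finite limit $h$. Put
\[
Z_n(h)=\sqrt{T_n}\,\bigl(\widehat\Gamma_n(h)-\Gamma(h)\bigr),\qquad G_h(x)=\int f(s)xx^\top f(s+h)^\top ds,\qquad g(x)=\int|f(s)x|^2ds,
\]
and
\begin{equation}\label{v}
v=2\int_\R\|\Gamma(t)\|^2dt+\int g(x)^2\,\nu(dx)\in[0,\infty].
\end{equation}

\begin{Definition}
We say that {\rm(CLT)} holds if $v<\infty$ and, jointly for any finite number of lag sequences $h_n\to h$, the matrices $Z_n(h_n)$ converge weakly to centred Gaussian matrices $Z(h)$ with
\begin{equation}\label{cov}
\Cov\bigl(Z^{ij}(h),Z^{i'j'}(h')\bigr)=\int G^{ij}_hG^{i'j'}_{h'}d\nu+\int_\R\bigl[\Gamma_{ii'}(t)\Gamma_{jj'}(t+h'-h)+\Gamma_{ij'}(t+h')\Gamma_{ji'}(t-h)\bigr]dt .
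\end{equation}
\end{Definition}

For MCARMA processes this is the limit law of \cite[Theorem 4.1]{Fas}, described by its covariances. Note that $\Var(\tr Z(0))=v$.

Next we define the finite sample version of $v$. Let $\mu(ds,dx)=ds\,\nu(dx)$ on $\R\times\R^m$ and $J_T(z)=z\min(z,\sqrt T)$ for $z\ge0$. Set
\[
F_n(s,x)=\Delta\sum_{k=1}^n|f(k\Delta-Ts)x|^2,\qquad a_n=\Delta\sum_{|k|<n}\Bigl(1-\frac{|k|}n\Bigr)\|\Gamma(k\Delta)\|^2,\qquad b_n=\int J_T(F_n)\,d\mu,
\]
and
\begin{equation}\label{vn}
v_n=v(n,\Delta_n)=2a_n+b_n .
\end{equation}
Since $\int F_n\,d\mu=\int g\,d\nu<\infty$, the number $v_n$ is always finite.

Its meaning becomes clear from the vector $X_n=\Delta^{1/2}T^{-1/4}(Y_{k\Delta})_{k=1}^n\in\R^{nd}$, which is centred and infinitely divisible. Its covariance matrix $C_n$ has blocks $\Delta T^{-1/2}\Gamma((l-k)\Delta)$. Its L\'evy measure $\Pi_n$ is, away from the origin, the image of $T\mu$ under
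\[
y_n(s,x)=\Delta^{1/2}T^{-1/4}\bigl(f(k\Delta-Ts)x\bigr)_{k=1}^n .
\]
Therefore
\begin{equation}\label{dict}
|y_n|^2=T^{-1/2}F_n,\qquad\|C_n\|^2=a_n,\qquad\int\bigl(|y|^4\wedge|y|^2\bigr)\,\Pi_n(dy)=b_n .
\end{equation}

Let $P$ be the orthogonal projection of $\R^{nd}$ which subtracts the mean of the $n$ blocks from each block; $I-P$ has rank $d$. Given $i,j$ and a grid lag $h<T$, let $S$ be the $0$--$1$ matrix with $y^\top Sz=\sum_{k\le n-h/\Delta}y^i_kz^j_{k+h/\Delta}$, and put $B_n^{ij}(h)=(S+S^\top)/2$. Both matrices have operator norm at most one. We have
\[
\sqrt T\,\widehat\Gamma^{ij}_n(h)=X_n^\top PSPX_n,\qquad\E X_n^\top SX_n=\sqrt T(1-h/T)\Gamma_{ij}(h).
\]
The singular values of $D=S-PSP=(I-P)S+PS(I-P)$ add up to at most $2d$. The singular value decomposition therefore gives $\E|X_n^\top DX_n|\le2d\|C_n\|_\op$. Hence, with $B=B_n^{ij}(h)$,
\begin{equation}\label{red}
\E\bigl|Z_n^{ij}(h)-\bigl(X_n^\top BX_n-\tr(BC_n)\bigr)\bigr|\le2d\|C_n\|_\op+hT^{-1/2}\|\Gamma(h)\| .
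\end{equation}

\section{Limit results for infinitely divisible vectors}\label{s3}

\subsection{Squared norms and quadratic forms}

Let $X$ be a centred, square integrable, infinitely divisible vector of any finite dimension, with covariance matrix $C$ and L\'evy measure $\Pi$. For symmetric matrices $B,B'$ and $r>0$ put
\begin{gather*}
Q(B)=X^\top BX-\tr(BC),\qquad Q=Q(I),\qquad\beta(r)=\int_{|y|>r}|y|^2\,d\Pi,\\
V=2\|C\|^2+\int\bigl(|y|^4\wedge|y|^2\bigr)d\Pi,\qquad\sigma(B,B')=2\tr(BCB'C)+\int_{|y|\le1}(y^\top By)(y^\top B'y)\,d\Pi .
\end{gather*}
In this section $(X_n)$ is an arbitrary sequence of such vectors, and the associated quantities carry the index $n$. The Lindeberg condition takes the form
\begin{equation}\label{L}
\|C_n\|_\op\to0\qquad\text{and}\qquad\beta_n(\varepsilon)\to0\quad\text{for every }\varepsilon>0 .
\end{equation}

\begin{Proposition}\label{LF}
Let $\delta_n\ge0$ and $u\in[0,\infty)$ be constants.
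\begin{itemize}
\item[(a)] The sequence $(Q_n-\delta_n)$ is tight if and only if $(V_n+\delta_n)$ is bounded. In this case $\E|Q_n(B)|\le K\|B\|_\op$ for all $n$ and all symmetric $B$.
\item[(b)] We have $Q_n-\delta_n\weak\mathcal N(0,u)$ if and only if $\delta_n\to0$, $V_n\to u$ and \eqref{L} holds.
\item[(c)] Let $(V_n)$ be bounded and let \eqref{L} hold. If $B_n$ are symmetric with bounded operator norms and $\sigma_n(B_n,B_n)\to u$, then $Q_n(B_n)\weak\mathcal N(0,u)$.
\end{itemize}
\end{Proposition}

\begin{Remark}
The variance of $Q_n$ may be infinite for every $n$. The constants $\delta_n$ will account for the mean correction in \eqref{acf}.
\end{Remark}

\subsection{Proofs}

\subsubsection{Auxiliary results}

We may assume that $X=X(1)$ for a L\'evy process $(X(t))_{0\le t\le1}$ with compensated jump measure $\widetilde N$. Integration by parts gives
\begin{equation}\label{ito}
M_t:=X(t)^\top BX(t)-t\tr(BC)=2\int_0^tX(s-)^\top B\,dX(s)+\int_0^t\!\!\int y^\top By\,\widetilde N(ds,dy).
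\end{equation}
Here $M_1=Q(B)$. By It\^o's isometry the first term on the right has variance $2\tr(BCBC)$ at $t=1$.

\begin{Lemma}\label{mom}
Let $\Pi$ be concentrated on $\{|y|\le r\}$, let $\|B\|_\op\le1$, and put $U=2\|C\|^2+\int|y|^4d\Pi$. Then, with an absolute constant $K$:
\begin{itemize}
\item[(a)] $\Var Q(B)=2\tr(BCBC)+\int(y^\top By)^2d\Pi\le U=\Var Q$.
\item[(b)] $\Var\langle M\rangle_1+\E\sum_{t\le1}|M_t-M_{t-}|^4\le K(\|C\|_\op^2+r^4)U$ \ and \ $\E Q(B)^4\le K(U+r^4)U$.
\item[(c)] $\E Q^3\ge8\tr(C^3)+\int|y|^6d\Pi$.
\end{itemize}
\end{Lemma}

\begin{proof}
All moments are finite because the jumps are bounded. With $\zeta=\int(y^\top By)y\,d\Pi$, formula \eqref{ito} yields
\[
\langle M\rangle_1=\int_0^1\bigl[4X(t)^\top BCBX(t)+4X(t)^\top B\zeta\bigr]dt+\int(y^\top By)^2d\Pi .
\]
Taking expectations proves (a).

By the Cauchy--Schwarz inequality, $(e^\top\zeta)^2\le U\,e^\top Ce$ for every vector $e$, so $|\zeta|^2\le U\|C\|_\op$. Together with (a), applied to $X(t)$ and a multiple of $BCB$, this shows that the bracket has standard deviation at most $8\|C\|_\op\sqrt U$. Thus $\Var\langle M\rangle_1\le64\|C\|_\op^2U$. For any vector $z$,
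\begin{equation}\label{lin}
\E(z^\top X)^4=3(z^\top Cz)^2+\int(z^\top y)^4d\Pi\le3(z^\top Cz)^2+r^2|z|^2\,z^\top Cz,
\end{equation}
and the same bound holds for $X(t)$, $t\le1$. Taking $z=By$ we obtain
\begin{align*}
\E\sum_{t\le1}|M_t-M_{t-}|^4&=\int_0^1\!\!\int\E\bigl(2X(t)^\top By+y^\top By\bigr)^4\,d\Pi\,dt\\
&\le K\int\bigl(\|C\|_\op^2|y|^4+r^4y^\top BCBy+r^4|y|^4\bigr)d\Pi .
\end{align*}
Since $\int y^\top BCBy\,d\Pi\le\tr(BCBC)\le U$, the first bound in (b) follows. The second follows from $\|C\|_\op^2\le U$ and the Burkholder--Rosenthal inequality $\E M_1^4\le K\bigl(\E\langle M\rangle_1^2+\E\sum_{t\le1}|M_t-M_{t-}|^4\bigr)$.

For (c), note that $\E Q^3$ is the sum over $i,j,k$ of the joint cumulants of the squares of the coordinates $i,j,k$ of $X$. The joint cumulants of $X$ vanish in order one, are given by $C$ in order two, and are the moments of $\Pi$ in higher orders. By the formula for cumulants of products \cite{LS}, we have to sum over those partitions of the six factors which have no singletons and connect the three pairs. There are $8$ of type $(2,2,2)$, $4+6$ of type $(3,3)$, $12$ of type $(4,2)$ and one of type $(6)$. They give
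\[
\E Q^3=8\tr(C^3)+4\sum_{i,j,k}\Bigl(\int y_iy_jy_k\,d\Pi\Bigr)^2+6\Bigl|\int|y|^2y\,d\Pi\Bigr|^2+12\int|y|^2\,y^\top Cy\,d\Pi+\int|y|^6d\Pi .
\]
Every term is nonnegative.
\end{proof}

For general $\Pi$ and $r>0$, write $X=X^{(r)}+\widetilde X$, where $\widetilde X$ is the compensated sum of the jumps of norm larger than $r$. The two summands are independent. Let $C^{(r)}$, $Q^{(r)}(B)$ and $U(r)$ refer to $X^{(r)}$. The matrix $C-C^{(r)}$ is positive semidefinite with trace $\beta(r)$. In particular, $\|C^{(r)}\|\le\|C\|$, $\|C-C^{(r)}\|\le\beta(r)$ and, for $\|B\|_\op\le1$, $\E(\widetilde X^\top BX^{(r)})^2\le\beta(r)\|C\|_\op$. Expanding the quadratic form gives
\begin{equation}\label{trunc}
\E|Q(B)-Q^{(r)}(B)|\le2\sqrt{\beta(r)\|C\|_\op}+2\beta(r)\qquad\text{for }\|B\|_\op\le1 .
\end{equation}

To pass from $Q$ to $Q^{(r)}$ without knowing that $\beta(r)$ is small, we use the next lemma.

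\begin{Lemma}\label{cond}
Let $\delta\ge0$ and put
\[
\lambda(r)=\Pi(|y|>r),\qquad w=\int_{|y|>r}y\,d\Pi,\qquad\ell(r)=w^\top X^{(r)},\qquad\theta(r)=\delta+\beta(r)-|w|^2 .
\]
Then $|w|^2\le\lambda(r)\beta(r)$, and $W(r)=Q^{(r)}-2\ell(r)-\theta(r)$ satisfies
\begin{equation}\label{dom}
\p(W(r)\in\cdot\,)\le e^{\lambda(r)}\,\p(Q-\delta\in\cdot\,).
\end{equation}
\end{Lemma}

\begin{proof}
The first claim is the Cauchy--Schwarz inequality. The event that no jump has norm larger than $r$ has probability $e^{-\lambda(r)}$ and is independent of $X^{(r)}$. On this event $X=X^{(r)}-w$, and hence $Q-\delta=W(r)$.
\end{proof}

\subsubsection{Proof of Proposition \ref{LF}}

\emph{Proof of (a).} Let $(V_n)$ be bounded. Since $U_n(1)\le V_n$ and $\beta_n(1)\le V_n$, Lemma \ref{mom}(a) and \eqref{trunc} with $r=1$ give the bound on $\E|Q_n(B)|$. This proves sufficiency.

For necessity fix $n$, omit it from the notation, and take $r=\inf\{t\ge1:\lambda(t)\le1/9\}$. Then $\lambda(r)\le1/9$ by right continuity. Write $U,\beta,\ell,\theta,W$ for the quantities at level $r$, and let
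\[
\kappa=1+\sqrt U+\beta+\delta .
\]
If $r>1$, then $\Pi(|y|\ge r)\ge1/9$. So one of $\Pi(|y|=r)$ and $\lambda(r)$ is at least $1/18$, which gives $r^4\le18U$ or $r^2\le18\beta$. In all cases $r^2\le18\kappa$. Moreover,
\[
|w|^2\le\beta/9,\qquad\E\ell^2\le|w|^2\|C^{(r)}\|_\op\le\beta\sqrt U/9,\qquad\delta+8\beta/9\le\theta\le\kappa .
\]
Lemma \ref{mom}(b) and \eqref{lin} now give $\|W\|_4\le K\kappa$ with an absolute constant $K$. On the other hand,
\[
\|W\|_2\ge\sqrt{U+\theta^2}-2\|\ell\|_2\ge\frac{\sqrt U+\delta+8\beta/9}{\sqrt2}-\frac{\beta+\sqrt U}3\ge\frac{\kappa-1}4 .
\]
By the Paley--Zygmund inequality for $W^2$ and \eqref{dom}, the probability $\p(|Q-\delta|\ge(\kappa-1)/8)$ is bounded below by a positive absolute constant whenever $\kappa\ge2$. Tightness therefore forces $(\kappa_n)$ to be bounded. Since $V\le2U+4\beta^2+\beta$, the sequence $(V_n+\delta_n)$ is bounded.

\medskip\noindent\emph{Proof of (c).} We may assume $\|B_n\|_\op\le1$. Choose $\varepsilon_n\in(0,1]$ with $\varepsilon_n\to0$ and $\beta_n(\varepsilon_n)\to0$. By \eqref{trunc} it suffices to treat $Q_n^{(\varepsilon_n)}(B_n)$. Its variance differs from $\sigma_n(B_n,B_n)$ by at most $(4\|C_n\|+1)\beta_n(\varepsilon_n)$, so it tends to $u$. Let $M^n$ be the martingale \eqref{ito} for $X_n^{(\varepsilon_n)}$ and $B_n$. As $U_n(\varepsilon_n)\le V_n$, Lemma \ref{mom}(b) gives
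\[
\E\bigl(\langle M^n\rangle_1-u\bigr)^2\to0\qquad\text{and}\qquad\E\sum_{t\le1}|M^n_t-M^n_{t-}|^4\to0 .
\]
By the martingale central limit theorem (see \cite{Hae}), these two conditions imply $M^n_1\weak\mathcal N(0,u)$.

\medskip\noindent\emph{Proof of (b).} Sufficiency follows from (c), because $V_n-\sigma_n(I,I)=\beta_n(1)$.

Conversely, let $Q_n-\delta_n\weak\xi\sim\mathcal N(0,u)$. By (a), $V_n+\delta_n\le K$. Hence for $r\ge1$, with $K$ independent of $r$ and $n$,
\[
\beta_n(r)\le K,\qquad U_n(r)\le Kr^2,\qquad\lambda_n(r)+|w_n|^2+\E\ell_n(r)^4\le Kr^{-2},
\]
where the bound on $\ell_n(r)$ comes from \eqref{lin}. By Lemma \ref{mom}(b), $\sup_n\E W_n(r)^4<\infty$ for each fixed $r$. By \eqref{dom}, every weak limit point of $(W_n(r))_n$ has a density $\pi\le e^{K/r^2}$ with respect to the law of $\xi$. Since $\E\pi(\xi)=1$, we have $\E(\pi(\xi)-1)^2\le e^{K/r^2}-1$. Let $\phi(z)$ be one of $z,z^2,z^3,|z|^3$. Uniform integrability and the Cauchy--Schwarz inequality give
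\[
\limsup_{n\to\infty}|\E\phi(W_n(r))-\E\phi(\xi)|\le\|\phi(\xi)\|_2\,\bigl(e^{K/r^2}-1\bigr)^{1/2}.
\]
Thus, if $r_n\to\infty$ slowly enough, $\E\phi(W_n(r_n))\to\E\phi(\xi)$ for all four functions.

The first moment gives $\theta_n(r_n)\to0$. As $\theta_n\ge\delta_n+(1-\lambda_n)\beta_n$, we obtain $\delta_n\to0$ and $\beta_n(r_n)\to0$. Also $\|W_n(r_n)-Q_n^{(r_n)}\|_4\to0$. The remaining moments therefore give $U_n(r_n)\to u$ and $\E(Q_n^{(r_n)})^3\to0$. By Lemma \ref{mom}(c),
\[
\|C_n^{(r_n)}\|_\op\to0\qquad\text{and}\qquad\eta_n:=\int_{|y|\le r_n}|y|^6d\Pi_n\to0 .
\]
The proof is completed by the inequalities
\begin{gather*}
\|C_n\|_\op\le\|C_n^{(r_n)}\|_\op+\beta_n(r_n),\qquad\beta_n(\varepsilon)\le\beta_n(r_n)+\varepsilon^{-4}\eta_n,\\
|V_n-U_n(r_n)|\le(4\|C_n\|+1)\beta_n(r_n)+\eta_n .\tag*{$\Box$}
\end{gather*}

\section{Asymptotic behavior of the sample autocovariances at high frequency}\label{s4}

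We now state the main result. Recall $v$ and $v_n$ from \eqref{v} and \eqref{vn}.

\begin{Theorem}\label{main}
Let $Y$ be as in Definition \ref{model} and let $(\Delta_n)$ be any sampling scheme.
\begin{itemize}
\item[(a)] We always have $\liminf_nv_n\ge v$. The sequence $(\tr Z_n(0))$ is tight if and only if $(v_n)$ is bounded. In this case $(Z_n(h_n))$ is tight for every lag sequence.
\item[(b)] The following statements are equivalent:
\begin{itemize}
\item[(i)] {\rm(CLT)} holds;
\item[(ii)] $v<\infty$ and $\tr Z_n(0)\weak\mathcal N(0,v)$;
\item[(iii)] $v_n\to v<\infty$.
\end{itemize}
\end{itemize}
\end{Theorem}

In particular, one scalar statistic at lag zero decides the joint behavior of all entries at all lags.

The theorem in \cite{Fas} holds for every sampling scheme. To describe the processes with this property, put
\[
c(t)=2\|\Gamma(t)\|^2+\iint|f(s)x|^2|f(s+t)x|^2\,ds\,\nu(dx),\qquad\bar v(\Delta)=\Delta\sum_{k\in\Z}c(k\Delta).
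\]
Then $v=\int c(t)\,dt$. If $\E|Y_0|^4<\infty$, then $c(t)=\Cov(|Y_0|^2,|Y_t|^2)$; otherwise $c(0)=\infty$.

\begin{Corollary}\label{schemes}\mbox{}
\begin{itemize}
\item[(a)] {\rm(CLT)} holds for some sampling scheme if and only if $v<\infty$.
\item[(b)] {\rm(CLT)} holds for every sampling scheme if and only if $\bar v(\Delta)\to v<\infty$ as $\Delta\downarrow0$.
\item[(c)] Let $d=m=1$. For every sampling scheme there is a nonnegative kernel $f\in L^1\cap L^2$, supported in $[0,\infty)$, such that $(Z_n(0))$ is not tight for any nonzero $L$.
\end{itemize}
\end{Corollary}

For example, (b) applies if $\E|L_1|^4<\infty$ and $\|f(t)\|\le K(1+|t|)^{-\vartheta}$ for some $\vartheta\in(3/4,1)$, because $c$ is then continuous and $O(|t|^{2-4\vartheta})$. This covers all MCARMA processes and also processes with long memory. In (c) we have $v<\infty$ whenever $\E L_1^4<\infty$. So no condition on the sampling rate alone makes $v<\infty$ sufficient.

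The range between (a) and (b) contains natural models.

\begin{Corollary}\label{gamma}
Let $d=m=1$, $\nu\ne0$, $\E L_1^4<\infty$ and $f(t)=t^{-\alpha}e^{-t}\one_{(0,\infty)}(t)$ with $0<\alpha<1/2$. If $\alpha<1/4$, then {\rm(CLT)} holds for every sampling scheme. If $\alpha\ge1/4$, then $\E Y_0^4=\infty$, and {\rm(CLT)} holds if and only if
\[
\Delta_n\log n\to0\quad(\alpha=1/4),\qquad\qquad n^{4\alpha-1}\Delta_n\to0\quad(\alpha>1/4).
\]
\end{Corollary}

MCARMA kernels are integrable and of bounded variation. For such kernels the fourth moment condition is necessary, and it already yields a functional limit theorem.

\begin{Theorem}\label{unif}
Let $f$ be integrable and of bounded variation, let $A=\int f(s)^\top f(s)\,ds$, and let $(\Delta_n)$ be any sampling scheme. Extend $Z_n$ between grid lags by linear interpolation. If $\E|AL_1|^4<\infty$, then {\rm(CLT)} holds and $Z_n\weak Z$ in $C([0,H],\R^{d\times d})$ for every $H>0$. If $\E|AL_1|^4=\infty$, then $(\tr Z_n(0))$ is not tight.
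\end{Theorem}

\begin{Remark}
For an MCARMA process $\Gamma$ is smooth on $[0,\infty)$, so linear interpolation changes it by $O(\Delta_n^2)$. If $n\Delta_n^5\to0$, the interpolated estimator can thus be centred at $\Gamma(h)$ for all $h\in[0,H]$ at once. In \cite{Fas} lags off the grid are handled by rounding, under the condition $n\Delta_n^3\to0$. We do not characterize functional convergence for general kernels.
\end{Remark}

Finally, let $d=m=1$ and $\Sigma>0$. Write $\gamma=\Gamma$, $\widehat\gamma_n=\widehat\Gamma_n$, $\rho=\gamma/\gamma(0)$ and $\widehat\rho_n=\widehat\gamma_n/\widehat\gamma_n(0)$. The kernel of a causal CARMA$(p,q)$ process vanishes on $(-\infty,0)$. We take it to be right continuous. It is then smooth on $[0,\infty)$, it decays exponentially together with its derivatives, and its first nonzero right derivative at $0$ is that of order $p-q-1$. In \cite{Fas} Bartlett's formula is obtained under $\E L_1^4<\infty$. Without this assumption the sampling rate matters.

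\begin{Theorem}\label{bart}
Let $f$ be the kernel of a causal CARMA$(p,q)$ process and let $(\Delta_n)$ be a sampling scheme.
\begin{itemize}
\item[(a)] Let $n\Delta_n^{2(p-q)+1}$ be bounded. Then for every nonzero $L$ with finite variance, jointly for finitely many lag sequences $h_n\to h$, the variables $\sqrt{T_n}(\widehat\rho_n(h_n)-\rho(h_n))$ converge weakly to centred Gaussian variables with covariances
\[
\int_0^\infty\omega_h(t)\omega_{h'}(t)\,dt,\qquad\omega_h(t)=\rho(t+h)+\rho(t-h)-2\rho(h)\rho(t).
\]
\item[(b)] Let $n\Delta_n^{2(p-q)+1}$ be unbounded, and let $h_n\to h$ be a lag sequence with $f(h)\ne\rho(h)f(0)$. Then there is an $L$ with finite variance for which $\sqrt{T_n}(\widehat\rho_n(h_n)-\rho(h_n))$ is not tight.
\end{itemize}
\end{Theorem}

\subsection{Proofs}

Riemann sums of a product of two $L^2$ functions need not converge pointwise, but they do converge in the mean over the position of the grid.

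\begin{Lemma}\label{riem}
For a lag sequence $h_n\to h$ let
\[
G_{n,h_n}(s,x)=\Delta\sum_{k=1}^{n-h_n/\Delta}f(k\Delta-Ts)xx^\top f(k\Delta+h_n-Ts)^\top .
\]
Then $\|G_{n,h_n}\|\le F_n$ and $G_{n,h_n}\to\one_{[0,1]}(s)G_h(x)$ in $L^1(\mu)$. In particular, $F_n\to\one_{[0,1]}(s)g(x)$ in $L^1(\mu)$.
\end{Lemma}

\begin{proof}
The bound is the Cauchy--Schwarz inequality. By the same inequality the bilinear maps
\[
(\phi,\psi)\mapsto\Delta\sum_{k=1}^{n-h_n/\Delta}\phi(k\Delta-Ts)\psi(k\Delta+h_n-Ts)
\]
from $L^2(\R)\times L^2(\R)$ to $L^1(ds)$ have norm at most one. Let $\phi,\psi$ be continuous with compact support. Then the sums are uniformly bounded, vanish for $s\notin[-K/T,1+K/T]$, and converge to $\int\phi(t)\psi(t+h)\,dt$ for $s\in(0,1)$. So they converge in $L^1(ds)$, and by density the same is true for all $\phi,\psi\in L^2$. Apply this to the entries of $f$ and use $\int|x|^2d\nu<\infty$.
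\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We apply Proposition \ref{LF} to the vectors $X_n$ of Section \ref{s2}. By \eqref{dict}, $V_n=v_n$.

(a) Continuity of $\Gamma$, Lemma \ref{riem} and Fatou's lemma give
\begin{equation}\label{fatou}
\liminf_na_n\ge\int\|\Gamma(t)\|^2dt,\qquad\liminf_nb_n\ge\int g^2d\nu .
\end{equation}
Hence $\liminf_nv_n\ge v$. The vector $PX_n$ is again infinitely divisible, and with $\delta_n=\E|X_n-PX_n|^2$ we have
\begin{equation}\label{proj}
\tr Z_n(0)=|PX_n|^2-\E|PX_n|^2-\delta_n=Q_n-|X_n-PX_n|^2 .
\end{equation}
If this sequence is tight, Proposition \ref{LF}(a) for $PX_n$ shows that $(\delta_n)$ is bounded. Then $(Q_n)$ is tight, and Proposition \ref{LF}(a) for $X_n$ shows that $(v_n)$ is bounded. Conversely, if $(v_n)$ is bounded, then $Z_n(h_n)$ is bounded in $L^1$ by Proposition \ref{LF}(a) and \eqref{red}.

(b) Clearly (i) implies (ii). Assume (ii). By \eqref{proj} and Proposition \ref{LF}(b) for $PX_n$, we have $\delta_n\to0$. So $Q_n\weak\mathcal N(0,v)$, and Proposition \ref{LF}(b) for $X_n$ gives (iii).

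Now assume (iii). By \eqref{fatou}, $a_n\to\int\|\Gamma\|^2$ and $b_n\to\int g^2d\nu$. We prove (i) in two steps.

\emph{Step 1: condition \eqref{L}.} Let $\chi$ be continuous and even with $\one_{[-1,1]}\le\chi\le\one_{[-2,2]}$. Define the symmetric matrix $C_{n,R}$ like $C_n$, with $\Gamma(t)$ replaced by $\chi(t/R)\Gamma(t)$. Summing the norms of its block diagonals gives $\|C_{n,R}\|_\op=O(T^{-1/2})$ for fixed $R$. The terms of $a_n$ with $|k\Delta|\le R$ add up to $\int_{-R}^R\|\Gamma\|^2+o(1)$. Thus
\begin{equation}\label{band}
\limsup_n\|C_n-C_{n,R}\|^2\le\int_{|t|>R}\|\Gamma(t)\|^2dt .
\end{equation}
Letting $R\to\infty$ shows $\|C_n\|_\op\to0$.

By passing to subsequences we may assume that the convergence in Lemma \ref{riem} holds $\mu$-almost everywhere, for $F_n$ and for the finitely many lag sequences at hand. Then $J_T(F_n)\to\one_{[0,1]}g^2$ almost everywhere, and the integrals converge. So the functions $J_T(F_n)$ can serve as majorants in the generalized dominated convergence theorem. For $\varepsilon\le1$ this gives
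\[
\beta_n(\varepsilon)=\int\sqrt TF_n\one_{\{F_n>\varepsilon^2\sqrt T\}}\,d\mu\le\varepsilon^{-2}\int J_T(F_n)\one_{\{F_n>\varepsilon^2\sqrt T\}}\,d\mu\to0 .
\]

\emph{Step 2: the covariances.} Let $B=B_n^{ij}(h_n)$ and $B'=B_n^{i'j'}(h_n')$. With the same majorants,
\[
\int_{|y|\le1}(y^\top By)(y^\top B'y)\,d\Pi_n=\int G^{ij}_{n,h_n}G^{i'j'}_{n,h'_n}\one_{\{F_n\le\sqrt T\}}\,d\mu\to\int G_h^{ij}G_{h'}^{i'j'}d\nu .
\]
Furthermore,
\[
2\tr(BC_nB'C_n)=\frac\Delta n\sum_{k=1}^{n-h_n/\Delta}\ \sum_{l=1}^{n-h'_n/\Delta}\bigl[\Gamma_{ii'}(t)\Gamma_{jj'}(t+h'_n-h_n)+\Gamma_{ij'}(t+h'_n)\Gamma_{ji'}(t-h_n)\bigr]_{t=(l-k)\Delta}.
\]
Replacing $C_n$ by $C_{n,R}$ changes this by at most $4\|C_n\|\,\|C_n-C_{n,R}\|$. After the replacement only values of $t$ in a bounded interval contribute, and each occurs $n-O(1/\Delta)$ times. We obtain a Riemann sum, which converges to the second integral in \eqref{cov} with $\chi(\cdot/R)\Gamma$ in place of $\Gamma$. Let $R\to\infty$ and use \eqref{band} and $\Gamma\in L^2$. It follows that $\sigma_n(B,B')$ tends to the right-hand side of \eqref{cov}.

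Now (i) follows from Proposition \ref{LF}(c), applied to linear combinations of the matrices $B_n^{ij}(h_n)$, from \eqref{red} and from the Cram\'er--Wold device.
\end{proof}

\begin{Lemma}\label{fixed}
Fix $\Delta>0$ and put $\overline F(u,x)=\Delta\sum_{k\in\Z}|f((k+u)\Delta)x|^2$. Then
\begin{gather}
\bar v(\Delta)=2\Delta\sum_{k\in\Z}\|\Gamma(k\Delta)\|^2+\int\!\!\int_0^1\overline F^{\,2}\,du\,d\nu,\label{vbar}\\
\int F_n^2\one_{\{F_n>z\}}\,d\mu\le\int\!\!\int_0^1\overline F^{\,2}\one_{\{\overline F>z\}}\,du\,d\nu\qquad\text{for }z\ge0 .\label{ui}
\end{gather}
Moreover, $v(n,\Delta)\le\bar v(\Delta)$, and $v(n,\Delta)\to\bar v(\Delta)\in[0,\infty]$ as $n\to\infty$.
\end{Lemma}

\begin{proof}
Expanding $\overline F^{\,2}$ gives \eqref{vbar}. Write $s=(j-u)/n$ with $j\in\Z$ and $u\in[0,1)$. Then
\[
F_n(s,x)=\Delta\sum_{k=1}^n|f((k-j+u)\Delta)x|^2\le\overline F(u,x),
\]
and the sum of the left-hand side over $j$ equals $n\overline F(u,x)$. This proves \eqref{ui}, and hence $v(n,\Delta)\le\bar v(\Delta)$. Let $\overline F_N$ be the part of $\overline F$ with $|k|\le N$. For $N<j\le n-N$ we have $F_n(s,x)\ge\overline F_N(u,x)$, so $b_n\ge(1-2N/n)\iint_0^1J_T(\overline F_N)\,du\,d\nu$. Let first $n$ and then $N$ tend to infinity, and use monotone convergence, which also applies to $a_n$.
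\end{proof}

\begin{proof}[Proof of Corollary \ref{schemes}]
(a) Only sufficiency needs a proof. Fix $T\in\N$, put $\Delta=T/n$ and let $n\to\infty$. Then $\limsup_na_n\le\int\|\Gamma\|^2$. The density argument of Lemma \ref{riem} shows that $F_n$ converges in $L^1(\mu)$ to $F(s,x)=\int_0^T|f(t-Ts)x|^2dt\le g(x)$. As $J_T$ is Lipschitz,
\[
b_n\to\int J_T(F)\,d\mu\le\int Fg\,d\mu=\int g^2d\nu .
\]
Hence there are increasing integers $N_T\ge T^2$ with $v(n,T/n)\le v+1/T$ for $n\ge N_T$. Put $\Delta_n=T/n$ for $N_T\le n<N_{T+1}$. This is a sampling scheme with $\limsup_nv_n\le v$, and Theorem \ref{main} applies.

(b) Sufficiency follows from $v_n\le\bar v(\Delta_n)$ and Theorem \ref{main}. Conversely, let $\tau_j\downarrow0$. By Lemma \ref{fixed} there are increasing $n_j\ge j/\tau_j$ with
\[
\min(\bar v(\tau_j),j)-1/j\le v(n_j,\tau_j)\le\bar v(\tau_j).
\]
Put $\Delta_n=\tau_j$ for $n_j\le n<n_{j+1}$. Then (CLT) for this scheme gives $v(n_j,\tau_j)\to v<\infty$, and so $\bar v(\tau_j)\to v$.

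(c) Choose increasing $n_j$ with $\varepsilon_j:=T_{n_j}^{-1/4}\le4^{-j}$, let $\eta_j=\min(\Delta_{n_j},1/n_j)$, and put
\[
f=\sum_{j\ge1}f_j,\qquad f_j=\Bigl(\frac{\varepsilon_j}{n_j\eta_j}\Bigr)^{1/2}\sum_{k=1}^{n_j}\one_{[k\Delta_{n_j},\,k\Delta_{n_j}+\eta_j)} .
\]
The $L^1$-norm and the $L^2$-norm of $f_j$ are at most $2^{-j}$. Since $f\ge f_j\ge0$, we have $\Gamma(k\Delta_{n_j})\ge\Sigma\varepsilon_j(1-|k|/n_j)$ for $|k|<n_j$. Thus $a_{n_j}\ge\Sigma^2\varepsilon_j^2T_{n_j}/4\to\infty$, and Theorem \ref{main}(a) applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{gamma}]
For $\alpha\ge1/4$ we have $f\notin L^4$, so $\E Y_0^4=\infty$. Since $0\le\gamma(t)\le\gamma(0)e^{-|t|}$, we have $a_n\to\int\gamma^2$ and $v<\infty$.

For $s=(j-u)/n$ with $1\le j\le n$ and $0<u<1$ put $\psi_n(s,x)=x^2\Delta f(u\Delta)^2$, and put $\psi_n=0$ otherwise. This is the term $k=j$ of $F_n$. As $f$ decreases on $(0,\infty)$, the rest $\chi_n=F_n-\psi_n$ satisfies $0\le\chi_n\le g$. Consequently,
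\[
J_T(\psi_n)+J_T(\chi_n)\le J_T(F_n)\le J_T(\psi_n)+g\,(\psi_n+F_n).
\]
Here $\int gF_n\,d\mu=\int g^2d\nu$ and $\int(1+g)\psi_n\,d\mu\le K\int_0^\Delta f^2\to0$. In particular, $\chi_n\to\one_{[0,1]}g$ in $L^1(\mu)$. With Fatou's lemma for $J_T(\chi_n)$ we get
\[
v_n-v=\int J_T(\psi_n)\,d\mu+o(1).
\]
Since $\min(x^2,x^4)J_T(z)\le J_T(x^2z)\le(x^2+x^4)J_T(z)$, we have
\[
\int J_T(\psi_n)\,d\mu\asymp T\int_0^1\min\bigl(\eta^2u^{-4\alpha},\eta u^{-2\alpha}\bigr)du,\qquad\eta=\Delta^{1-2\alpha}T^{-1/2}\to0 .
\]
Split the last integral at $u=\eta^{1/(2\alpha)}$. It is of order $\eta^2$, $\eta^2\log(1/\eta)$ and $\eta^{1/(2\alpha)}$ for $\alpha<1/4$, $\alpha=1/4$ and $\alpha>1/4$, respectively. After multiplication by $T$ the orders are $\Delta^{2-4\alpha}$, $\Delta\log n$ and $(n^{4\alpha-1}\Delta)^{1/(4\alpha)}$. Apply Theorem \ref{main}(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{unif}]
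We have $g(x)=x^\top Ax$. So $\int g^2d\nu<\infty$ if and only if $\E|AL_1|^4<\infty$ \cite[Theorem 25.3]{Sato}, and the last claim follows from Theorem \ref{main}(a).

Now let $\E|AL_1|^4<\infty$. Projecting $L$ orthogonally onto the range of $A$ does not change $Y$, so we may assume $\E|L_1|^4<\infty$. Write $R_{\phi,\psi}(t)=\int\phi(s)\psi(s+t)\,ds$. The integrable functions of bounded variation are closed under products and under $(\phi,\psi)\mapsto R_{\phi,\psi}$. Hence $c$ is such a function, $\bar v(\Delta)=v+O(\Delta)$, and (CLT) holds by Corollary \ref{schemes}(b).

Define $Z_n^*$ like $Z_n$, with $n^{-1}\sum_{k=1}^nY_{k\Delta}Y_{k\Delta+h}^\top$ in place of $\widehat\Gamma_n(h)$. Let $I_n$ be the set of integers within distance $(H+1)/\Delta$ of $0$ or $n$. Expanding \eqref{acf} gives, for large $n$,
\[
\E\sup_{h\le H}\|Z_n(h)-Z_n^*(h)\|\le K\sqrt T\,\E\Bigl(|\overline Y_n|^2+\frac1n\sum_{k\in I_n}|Y_{k\Delta}|^2\Bigr)\le K\bigl(\|C_n\|_\op+T^{-1/2}\bigr)\to0,
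\]
because $\sqrt T|\overline Y_n|^2=|X_n-PX_n|^2$.

For grid lags $h,h'$ put $\phi(s)=\|f(s)\|$ and $\psi(s)=\|f(s+h)-f(s+h')\|$. Let $\tau$ be $|h-h'|$ times the total variation of $f$. Telescoping gives $\Delta\sum_k\psi(s+k\Delta)\le\tau$ for all $s$, and hence $\int\psi\le\tau$. Expressing covariances of products through second and fourth cumulants, we find
\[
\E\|Z_n^*(h)-Z_n^*(h')\|^2\le K\Delta\sum_{k\in\Z}\bigl(R_{\phi,\phi}R_{\psi,\psi}+R_{\psi,\phi}R_{\phi,\psi}+R_{\phi\psi,\phi\psi}\bigr)(k\Delta).
\]
As $\phi$ is bounded and integrable, $R_{\phi,\phi}\le K$, $R_{\psi,\phi}\le K\tau$ and $R_{\phi\psi,\phi\psi}\le KR_{\psi,\psi}$. Also $\Delta\sum_kR_{\chi,\psi}(k\Delta)\le\tau\int\chi$ for $\chi\ge0$. So the right-hand side is at most $K|h-h'|^2$. This bound extends to all $h,h'$ by linear interpolation. Together with (CLT) it gives the convergence of the finite-dimensional distributions, and Kolmogorov's criterion gives tightness.
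\end{proof}

\begin{proof}[Proof of Theorem \ref{bart}]
Put $r=p-q$ and $B_n=B_n^{11}(h_n)-\rho(h_n)I$. Since $\gamma$ decays exponentially, $a_n\to\int\gamma^2$. This alone gave \eqref{band} and $\|C_n\|_\op\to0$. By \eqref{red},
\begin{equation}\label{ratio}
\widehat\gamma_n(0)\sqrt T\bigl(\widehat\rho_n(h_n)-\rho(h_n)\bigr)=Z_n(h_n)-\rho(h_n)Z_n(0)=Q_n(B_n)+o_P(1).
\end{equation}
We have $y_n^\top B_ny_n=T^{-1/2}x^2e_n(s)$, where $e_n(s)=G_{n,h_n}(s,1)-\rho(h_n)F_n(s,1)$ does not depend on $L$. Let $\phi_n(t)=f(t)\bigl(f(t+h_n)-\rho(h_n)f(t)\bigr)$ and $u(s)=\lceil ns\rceil-ns$. By the exponential decay of $f$, the function $e_n(s)$ differs from $\one_{[0,1]}(s)\,\Delta\sum_{k\ge0}\phi_n((k+u(s))\Delta)$ by $O(1/T)$ in $L^1(ds)$. With the Bernoulli polynomials $\mathsf B_j$, the Euler--Maclaurin formula reads
\[
\Delta\sum_{k\ge0}\phi_n((k+u)\Delta)=\int_0^\infty\phi_n(t)\,dt-\sum_{j=1}^r\frac{\Delta^j}{j!}\mathsf B_j(u)\phi_n^{(j-1)}(0)+O(\Delta^{r+1}),
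\]
uniformly in $u\in[0,1)$. The integral vanishes, and so do the terms with $j<r$. Thus, in $L^1(ds)$,
\begin{equation}\label{em}
e_n(s)=-\frac{\Delta^r}{r!}f^{(r-1)}(0)\bigl(f(h_n)-\rho(h_n)f(0)\bigr)\mathsf B_r(u(s))\one_{[0,1]}(s)+O(\Delta^{r+1}+T^{-1}).
\end{equation}

(a) By assumption $\sqrt T\Delta^r$ is bounded, so $\sqrt T\int|e_n|\le K$. Write $L=L'+L''$, where $L''$ is the compensated sum of the jumps of modulus larger than $R$. Then $\eta=\Var(L_1'')/\Sigma\to0$ as $R\to\infty$. We mark the corresponding objects by primes. The vectors $X_n'$ and $X_n''$ are independent, with covariance matrices $(1-\eta)C_n$ and $\eta C_n$. Applying \eqref{ito} to $X_n''$, we obtain
\[
\E|Q_n(B_n)-Q_n'(B_n)|\le2\E|X_n'^\top B_nX_n''|+\E|Q_n''(B_n)|\le K\sqrt\eta\,\|C_n\|+2\eta\Sigma\sqrt T\int|e_n|\le K\sqrt\eta .
\]
By Theorem \ref{unif} and \eqref{ratio} for $L'$, the variables $Q_n'(B_n)$ converge jointly to $Z'(h)-\rho(h)Z'(0)$. Since $G_h=\rho(h)G_0$, formula \eqref{cov} shows that the limits have covariances $(1-\eta)^2\gamma(0)^2\int_0^\infty\omega_h\omega_{h'}$. Letting $R\to\infty$ gives the same limit with $\eta=0$ for $Q_n(B_n)$.

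Finally, $\widehat\gamma_n(0)^{1/2}$ is a seminorm of the sample, $\widehat\gamma_n'(0)\to(1-\eta)\gamma(0)$ in probability, and $\E\widehat\gamma_n''(0)\le\eta\gamma(0)$. Hence $\widehat\gamma_n(0)\to\gamma(0)$ in probability, for any sampling scheme. Now \eqref{ratio} proves (a).

(b) Choose increasing $n_j$ with $\sqrt{T_{n_j}}\Delta_{n_j}^r\ge j^3$. Along this subsequence the error in \eqref{em} is $o(\Delta^r)$. So there is $c_0>0$ such that, for large $j$, the set $\{s:|e_{n_j}(s)|>c_0\Delta_{n_j}^r\}$ has Lebesgue measure at least $c_0$. Let $L$ be the centred pure jump process whose L\'evy measure is the sum of the point masses of size $j/T_{n_j}$ at
\[
x_j=\bigl(\sqrt{T_{n_j}}/(c_0\Delta_{n_j}^r)\bigr)^{1/2},\qquad j\ge1 .
\]
Then $\int x^2d\nu\le c_0^{-1}\sum_jj^{-2}<\infty$. In the decomposition \eqref{ito} of $Q_n(B_n)$ the first term has bounded variance. The second term is infinitely divisible, and its L\'evy measure is the image of $T\mu$ under $T^{-1/2}x^2e_n(s)$. For $n=n_j$ and large $j$ this measure has mass at least $c_0j$ outside $[-1,1]$. For a tight sequence of infinitely divisible laws these masses are bounded \cite[Theorem 8.7]{Sato}. So $(Q_n(B_n))$ is not tight, and (b) follows from \eqref{ratio}.
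\end{proof}

\section{Asymptotic behavior of the sample autocovariances on a fixed grid}\label{s5}

We conclude with the case $\Delta_n=\Delta>0$. Here $\sqrt n$-consistency already implies asymptotic normality.

\begin{Theorem}\label{low}
Let $Y$ be as in Definition \ref{model} and let $\Delta_n=\Delta$ for all $n$. The following statements are equivalent:
\begin{itemize}
\item[(i)] $(\tr Z_n(0))$ is tight;
\item[(ii)] $\bar v(\Delta)<\infty$;
\item[(iii)] $\E|Y_0|^4<\infty$, and the finite-dimensional distributions of $(Z_n(h))_{h\in\Delta\N_0}$ converge to those of a centred Gaussian family with covariances $\Delta\sum_{k\in\Z}\Cov\bigl(Y_0^iY_h^j,\,Y^{i'}_{k\Delta}Y^{j'}_{k\Delta+h'}\bigr)$.
\end{itemize}
\end{Theorem}

\begin{proof}
The proof of the tightness criterion in Theorem \ref{main}(a) did not use $\Delta_n\to0$. So (i) and (ii) are equivalent by Lemma \ref{fixed}. Clearly (iii) implies (i).

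Assume (ii). Then $c(0)<\infty$, so $\E|Y_0|^4<\infty$. Inequality \eqref{band} holds with $\Delta\sum_{|k\Delta|>R}\|\Gamma(k\Delta)\|^2$ on the right, whence $\|C_n\|_\op\to0$. By \eqref{dict} and \eqref{ui},
\[
\int_{|y|>\varepsilon}|y|^4d\Pi_n=\int F_n^2\one_{\{F_n>\varepsilon^2\sqrt T\}}\,d\mu\to0\qquad\text{for all }\varepsilon>0 .
\]
This gives \eqref{L}. For $B=B_n^{ij}(h)$ and $B'=B_n^{i'j'}(h')$ it also gives $\sigma_n(B,B')=\Cov(Q_n(B),Q_n(B'))+o(1)$. The series in (iii) converges absolutely. Indeed, by the Cauchy--Schwarz inequality its second order terms and its fourth cumulant terms are bounded in sum by the first and the second term of \eqref{vbar}, respectively. By dominated convergence $\Cov(Q_n(B),Q_n(B'))$ tends to this series. Proposition \ref{LF}(c) and \eqref{red} yield (iii).
\end{proof}

\begin{Remark}
Let $d=m=1$, $f\ne0$ and $\nu\ne0$. By \eqref{vbar}, condition (ii) means that $\E L_1^4<\infty$, $\sum_k\gamma(k\Delta)^2<\infty$ and $\sum_kf(\cdot+k\Delta)^2\in L^2[0,\Delta]$. Under these conditions Cohen and Lindner \cite[Proposition 3.1]{CL} compute the limiting covariances. Their central limit theorem \cite[Theorem 3.5]{CL}, like the version in \cite{NP}, assumes in addition that $\sum_k\bigl(\int|f(s)f(s+k\Delta)|\,ds\bigr)^2<\infty$. For the mean-corrected estimator they also assume $\sum_k|f(\cdot+k\Delta)|\in L^2[0,\Delta]$. Theorem \ref{low} removes both additional assumptions and shows that the remaining ones are necessary.
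\end{Remark}

{\small
\begin{thebibliography}{99}
\bibitem{AW} Anderson, T.W. and Walker, A.M. (1964). On the asymptotic distribution of the autocorrelations of a sample from a linear stochastic process. \emph{Ann. Math. Statist.} 35, 1296--1303.
\bibitem{BGT} Bai, S., Ginovyan, M.S. and Taqqu, M.S. (2016). Limit theorems for quadratic forms of L\'evy-driven continuous-time linear processes. \emph{Stochastic Process. Appl.} 126, 1036--1065.
\bibitem{BC} Brandes, D.-P. and Curato, I.V. (2018). On the sample autocovariance of a L\'evy driven moving average process when sampled at a renewal sequence. arXiv:1804.02254.
\bibitem{CL} Cohen, S. and Lindner, A. (2013). A central limit theorem for the sample autocorrelations of a L\'evy driven continuous time moving average process. \emph{J. Statist. Plann. Inference} 143, 1295--1306. arXiv:1206.3094.
\bibitem{Fas} Fasen, V. (2014). Dependence estimation for high frequency sampled multivariate CARMA models. arXiv:1410.6273.
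\bibitem{Hae} Haeusler, E. (1988). On the rate of convergence in the central limit theorem for martingales with discrete and continuous time. \emph{Ann. Probab.} 16, 275--299.
\bibitem{Han} Hannan, E.J. (1976). The asymptotic distribution of serial covariances. \emph{Ann. Statist.} 4, 396--399.
\bibitem{LS} Leonov, V.P. and Shiryaev, A.N. (1959). On a method of calculation of semi-invariants. \emph{Theory Probab. Appl.} 4, 319--329.
\bibitem{MS} Marquardt, T. and Stelzer, R. (2007). Multivariate CARMA processes. \emph{Stochastic Process. Appl.} 117, 96--120.
\bibitem{NV} Neufcourt, L. and Viens, F. (2016). A third-moment theorem and precise asymptotics for variations of stationary Gaussian sequences. arXiv:1603.00365.
\bibitem{NP} Nielsen, M.S. and Pedersen, J. (2018). Limit theorems for quadratic forms and related quantities of discretely sampled continuous-time moving averages. arXiv:1807.01513.
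\bibitem{NuP} Nualart, D. and Peccati, G. (2005). Central limit theorems for sequences of multiple stochastic integrals. \emph{Ann. Probab.} 33, 177--193.
\bibitem{PT} Peccati, G. and Taqqu, M.S. (2008). Central limit theorems for double Poisson integrals. \emph{Bernoulli} 14, 791--821.
\bibitem{Sato} Sato, K. (1999). \emph{L\'evy Processes and Infinitely Divisible Distributions}. Cambridge University Press.
\bibitem{Spa} Spangenberg, F. (2015). Limit theorems for the sample autocovariance of a continuous-time moving average process with long memory. arXiv:1502.04851.
\end{thebibliography}}

\end{document}
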